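# The Mutual Information Curve Determines the Constellation: The MMSE Conjecture for Discrete Sub-Gaussian Inputs with Applications to BICM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Wu, Shamai, and Verdú conjectured that the minimum mean-square error (MMSE) of the scalar Gaussian channel, as a function of the signal-to-noise ratio (SNR), determines the input distribution up to translation and reflection. The conjecture is studied here within the class of sub-Gaussian inputs. It is shown that the MMSE curve always determines the distribution of the difference of two independent inputs. The conjecture is then proven for every discrete input, for every symmetric input, and for all inputs whose cumulants avoid countably many quadrics. In particular, the mutual information curve determines any finite constellation together with its probabilities. An arbitrary bounded input is determined up to finitely many alternatives. The curves of inequivalent finite constellations are also shown to be linearly independent. This gives a necessary and sufficient condition for two bit-interleaved coded modulation (BICM) schemes to have the same generalized mutual information (GMI) at every SNR.

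## I. Introduction

This paper concerns the real additive white Gaussian noise channel
$$Y=\sqrt\rho\,X+Z \tag{1}$$
with $Z$ standard Gaussian and independent of the input $X$. Each input produces two curves in $\rho>0$: the mutual information (MI) $I_X(\rho)$ and the MMSE $M_X(\rho)$. They determine each other, since [1]
$$\frac{\mathrm d}{\mathrm d\rho}I_X(\rho)=\frac12M_X(\rho). \tag{2}$$

The two ends of these curves are well understood. The low-SNR behavior is governed by the first few moments [2]. For finite constellations at high SNR, bounds were given in [3], and Alvarado, Brännström, Agrell, and Koch [4] found the exact asymptote
$$H(X)-I_X(\rho)\sim\pi B\,Q(\sqrt\rho\,d/2). \tag{3}$$
Here $Q$ is the Gaussian Q-function, $d$ is the minimum Euclidean distance (MED), and $B$ is the sum of $\sqrt{p_ip_j}$ over ordered pairs of points at MED. The MI curve therefore reveals the entropy, the MED, and the weight of the nearest neighbors. The natural question is whether it reveals the entire constellation.

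Guo, Wu, Shamai, and Verdú conjectured that two zero-mean inputs with the same MMSE curve are equal in distribution up to a sign [5, Conjecture 1]. This is known as the *MMSE conjecture*. Their discussion singles out sub-Gaussian inputs, for which moment indeterminacy cannot interfere.

Ledoux [6] showed that each derivative of the MMSE at zero SNR determines one further cumulant up to its sign. He deduced uniqueness among moment-determinate inputs with nonnegative cumulants. Mansanarez, Poly, and Swan [7] resolved the signs for symmetric inputs whose cumulants satisfy infinitely many sign or nonvanishing conditions. Their results allow the second input to have heavier tails than ours do. They do not cover asymmetric constellations, and they leave even some symmetric three-point constellations undecided. Recently, Zhang [8] showed that analyticity of the MMSE at zero SNR characterizes Gaussian inputs. That work is the closest to ours in its use of the divergence of the zero-SNR series. We claim no priority for relating this series to complex zeros under the heat flow.

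In this paper, we prove the MMSE conjecture within the sub-Gaussian class whenever one of the two inputs is discrete or symmetric, with no further condition. The main step holds for all sub-Gaussian inputs: the MMSE curve determines the modulus of the characteristic function. We obtain it by extracting from the zero-SNR series an integral that counts the zeros of the moment generating function. For inputs that are neither discrete nor symmetric our answer is not complete. We prove uniqueness under generic conditions, and finiteness for every bounded input.

We then apply the method to BICM [9], for which the GMI is an achievable rate [10]. In [4], binary labelings were classified by the high-SNR behavior of the GMI. For 8PAM, the 458 different curves displayed there fall into only 12 such classes. We classify the entire curves, for all one-dimensional constellations, labelings, and bit probabilities.

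Sec. II fixes the notation and the model. Sec. III states the uniqueness results, Sec. IV treats BICM, and Sec. V concludes. The longer proofs are in the appendices.

## II. Preliminaries

### A. Notation Convention

Two inputs are *equivalent*, written $X\simeq X'$, if $X'$ has the distribution of $X+c$ or $-X+c$ for some real $c$. An input is *symmetric* if its distribution is symmetric about some point. It is *discrete* if it takes countably many values, and *sub-Gaussian* if $\mathbb E[e^{\epsilon X^2}]<\infty$ for some $\epsilon>0$.

Cumulants are denoted by $\kappa_n$. The monic Hermite polynomials for the standard Gaussian weight are denoted by $\mathrm{He}_n$. The subscripts $z$ and $s$ denote partial derivatives.

### B. Model

For the channel (1), let $I_X(\rho)\triangleq I(X;Y)$ and $M_X(\rho)\triangleq\mathbb E[(X-\mathbb E[X|Y])^2]$. Equivalent inputs have the same curves. We call $X$ and $X'$ *indistinguishable* if
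$$M_X(\rho)-M_{X'}(\rho)=O(\rho^N)\quad\text{as }\rho\downarrow0,\text{ for every }N. \tag{4}$$
This holds in particular if the MMSE curves, or the MI curves, coincide.

The *distance spectrum* of $X$ is the distribution of the difference of two independent copies of $X$. For complex $z$ and $s$ we define
$$\phi_X(z,s)\triangleq\mathbb E\big[e^{zX-sX^2/2}\big]. \tag{5}$$
For sub-Gaussian $X$, this function is holomorphic for all $z$ and small $|s|$, where $|\phi_X|\le Ce^{C|z|^2}$ for some $C$. For bounded $X$ it is entire.

One of our statements uses the following formulas from [6], [7]. For inputs with finite moments of all orders, there are universal polynomials $R_n$ such that
$$M_X^{(n-1)}(0)=-\kappa_n^2-R_n(\kappa_2,\dots,\kappa_{n-1}),\quad n\ge2, \tag{6}$$
$$R_{n+1}=-n(n+1)\kappa_2\kappa_n^2+q_n\kappa_n+\tilde R_n,\quad n\ge3. \tag{7}$$
Here $q_n$ and $\tilde R_n$ depend only on $\kappa_2,\dots,\kappa_{n-1}$. For $n\ge4$, $q_n$ is a nonzero quadratic form. For example, $q_5=-120\kappa_3\kappa_4$.

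## III. Recovering the Input from Its Curve

### A. Uniqueness for the MI and MMSE

The first theorem needs no assumption beyond the tail condition.

**Theorem 1.** Indistinguishable sub-Gaussian inputs have the same distance spectrum. Equivalently,
$$\big|\mathbb E[e^{i\omega X}]\big|=\big|\mathbb E[e^{i\omega X'}]\big|,\quad\omega\in\mathbb R.$$

*Proof:* See Appendix A. ∎

The distance spectrum alone does not determine the input. Theorem 2, our main result, recovers the missing phase.

**Theorem 2.** Let $X$ and $X'$ be indistinguishable sub-Gaussian inputs. Then $X\simeq X'$ in each of the following cases:

1. $X$ is discrete or, more generally, $\limsup_{\omega\to\infty}|\mathbb E[e^{i\omega X}]|=1$;
2. $X$ is symmetric;
3. the cumulants of $X$ satisfy $q_n\neq0$ for all odd $n\ge5$.

*Proof:* See Appendix B. ∎

For peak-limited inputs, any remaining ambiguity is finite.

**Theorem 3.** Let $X$ be bounded. The sub-Gaussian inputs indistinguishable from $X$ form finitely many equivalence classes. They form a single class if, for every complex $s$, all zeros of $\phi_X(\cdot,s)$ have order at most three.

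*Proof:* See Appendix C. ∎

For finite constellations, a stronger property than uniqueness holds.

**Theorem 4.** Let $X_1,\dots,X_K$ be pairwise inequivalent, nonconstant inputs with finitely many values. Then $M_{X_1},\dots,M_{X_K}$ are linearly independent, and so are $I_{X_1},\dots,I_{X_K}$.

*Proof:* See Appendix D. ∎

### B. Discussion and Examples

Table I collects the results. The conditions in its first column concern $X$ only.

**Table I.** What the curve of a sub-Gaussian input determines among sub-Gaussian inputs.

| Input $X$ | Determined by the curve | Theorem |
|---|---|---|
| Arbitrary | Distance spectrum | 1 |
| Discrete, symmetric, or with generic cumulants | Equivalence class | 2 |
| Bounded | Finitely many equivalence classes | 3 |

**Example 1.** The equiprobable constellations $\{0,1,4,10,12,17\}$ and $\{0,1,8,11,13,17\}$ have the same distance spectrum [11]. They therefore have the same variance, the same union bound on the error probability, and the same asymptote (3). They are not equivalent, so by Theorem 2 their MI curves differ.

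**Example 2.** Let $X$ be a Gaussian or exponential variable truncated to $[-1,1]$. Then $\phi_X(z,s)=\int_{-1}^1g(x)\,\mathrm dx$, where $g$ is the exponential of a polynomial of degree at most two. At a zero of order three or more, $g$ would be orthogonal to $1,x,x^2$. This would give $\int g'=\int(xg)'=0$, and hence $g(1)=g(-1)=0$, which is impossible. Theorem 3 thus gives uniqueness.

**Remark 1.** The MMSE of a finite constellation is real analytic for $\rho>0$ [5]. Two finite constellations whose MI curves agree on any interval of SNRs are therefore equivalent.

## IV. Application: Binary Labelings for BICM

### A. BICM Model

A BICM scheme maps $m\ge2$ independent bits $Q_1,\dots,Q_m$, with $0<P_{Q_k}(0)<1$, bijectively to $2^m$ real points. The labeling $\boldsymbol l$ lists the labels of the points from left to right, written as integers. Let $X$ be the resulting input, and let $X_{k,b}$ have the distribution of $X$ given $Q_k=b$. The GMI is [4], [10]
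$$I^{\rm bicm}(\rho)=\sum_{k=1}^mI(Q_k;Y)=mI_X(\rho)-\sum_{k=1}^m\sum_{b\in\{0,1\}}P_{Q_k}(b)\,I_{X_{k,b}}(\rho). \tag{8}$$

### B. Classification of Labelings at All SNRs

For an equivalence class $\mathcal C$ of inputs, define
$$W(\mathcal C)\triangleq\sum_{(k,b):\,X_{k,b}\in\mathcal C}P_{Q_k}(b).$$

**Theorem 5.** Two BICM schemes with $m$ bits have the same GMI at every SNR if and only if their inputs are equivalent and their functions $W$ coincide.

*Proof:* By (8), the GMI is a linear combination of MI curves of equivalence classes. The class of $X$ is the only one with $2^m$ points, and its coefficient is $m$. Every other class $\mathcal C$ that occurs has $2^{m-1}\ge2$ points and coefficient $-W(\mathcal C)$. By Theorem 4, two such combinations agree exactly when their coefficients agree. ∎

For a fixed constellation and uniform bits, the criterion is combinatorial. For each of the $2m$ subconstellations, list the gaps between consecutive points, up to reversal. Two labelings have the same GMI curve if and only if they give the same multiset of lists.

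**Example 3.** For 8PAM with unit spacing, consider
$$\boldsymbol l=[0,2,1,4,5,6,3,7],\qquad\boldsymbol l'=[0,2,3,6,1,4,5,7].$$
The three bits of $\boldsymbol l$ give the pairs of gap lists $\{114,112\}$, $\{112,114\}$, $\{122,122\}$. Those of $\boldsymbol l'$ give $\{112,112\}$, $\{114,114\}$, $\{122,122\}$. The pairs differ, so the labelings are not related by permuting or inverting bits or by reflecting the constellation. The multisets agree, so the GMI curves are identical.

## V. Conclusions

We showed that, among sub-Gaussian inputs, the MI or MMSE curve of the Gaussian channel determines the distance spectrum of every input. It determines every discrete or symmetric input up to translation and reflection. For finite constellations the curves are linearly independent, which classifies BICM schemes by their GMI.

We have not excluded exceptional sub-Gaussian inputs that fail all the uniqueness conditions of Theorems 2 and 3. We make no claim when either input has heavier tails.

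## Appendix A: Proof of Theorem 1

By a *solution* we mean a holomorphic function on $\mathbb C\times\mathcal D$ satisfying $\phi_s=-\phi_{zz}/2$, where $\mathcal D$ is a disc about $0$ or the whole plane. The functions (5) are solutions. A solution that vanishes for one value of $s$ and all $z$ vanishes identically.

We first recall how a multiple zero splits. This is classical; see, e.g., [12].

**Lemma 6.** Let $\phi$ be a solution with $\phi(z,s_0)=\gamma(z-z_0)^n+\cdots$, where $\gamma\ne0$. Then
$$\phi(z_0+\sigma\xi,\,s_0+\sigma^2)=\sigma^n\big(\gamma\,\mathrm{He}_n(\xi)+O(\sigma)\big). \tag{9}$$
For small $\sigma\ne0$, the zeros of $\phi(\cdot,s_0+\sigma^2)$ near $z_0$ are simple. They are given by $n$ holomorphic functions
$$z(\sigma)=z_0+h\sigma+O(\sigma^2), \tag{10}$$
one for each root $h$ of $\mathrm{He}_n$. If $h=0$, then $z(\sigma)$ is even.

*Proof:* By the equation, the Taylor series of $\phi$ is obtained from that of $\phi(\cdot,s_0)$ by replacing $(z-z_0)^k$ with $\sigma^k\mathrm{He}_k(\xi)$. This gives (9). The roots of $\mathrm{He}_n$ are real and simple, so the implicit function theorem gives (10). Rouché's theorem shows that there are no other nearby zeros. Replacing $\sigma$ by $-\sigma$ exchanges $h$ and $-h$, which gives the last claim. ∎

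We call (10) a *branch* at $(z_0,s_0)$ with *root* $h$. It is *ramified* if $h\ne0$. By Lemma 6, multiple zeros are isolated in $(z,s)$. Thus a solution that vanishes together with its $z$-derivative along a branch is identically zero.

The *weight* of a branch is the function
$$r\triangleq\phi_z(z,s)\,e^{-z^2/(2s)} \tag{11}$$
evaluated along it. For $w\neq0$, let $n_X(w)\ge0$ be the order of vanishing of $\phi_X(\cdot,0)$ at $w$. Let $S_X(w;s)$ be the sum of the weights of the $n_X(w)$ branches at $(w,0)$. Note that $n_{-X}(w)=n_X(-w)$.

**Lemma 7.** Let $X_i$ be finitely many sub-Gaussian inputs with $\sum_i\lambda_iM_{X_i}(\rho)=O(\rho^N)$ for every $N$. Then, for every $w\ne0$ and all small complex $s\ne0$,
$$\sum_i\lambda_i\big(S_{X_i}(w;s)+S_{-X_i}(w;s)\big)=0. \tag{12}$$

*Proof:* For $\phi=\phi_X$, put $G_X\triangleq\phi_{zz}-\phi_z^2/\phi$. The variable $\sqrt\rho\,Y$ has density $(2\pi\rho)^{-1/2}e^{-z^2/(2\rho)}\phi(z,\rho)$, and the conditional variance of $X$ given this variable is $G_X/\phi$. Therefore
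$$M_X(\rho)=\frac1{\sqrt{2\pi\rho}}\int_{-\infty}^\infty e^{-z^2/(2\rho)}G_X(z,\rho)\,\mathrm dz.$$
For fixed $\delta>0$, the part $|z|>\delta$ is at most $(\mathbb E[X^4]\Pr\{|\sqrt\rho\,Y|>\delta\})^{1/2}$. This is $O(\rho^N)$ for every $N$.

Let $f\triangleq\sum_i\lambda_i(G_{X_i}+G_{-X_i})=\sum_jf_j(z)s^j$. Each $f_j$ is even and meromorphic on $\mathbb C$. Write $f_j=\sum_kf_{jk}z^{2k}$ near $0$. Taylor expansion in the integral over $|z|\le\delta$, together with the hypothesis, gives
$$\sum_{j+k=N}(2k-1)!!\,f_{jk}=0,\quad N\ge0. \tag{13}$$

We now take a Borel transform. Near $z=0$ define
$$F_j(z)\triangleq\int_0^zf_j(v)\,\mathrm dv,\qquad(Jg)(z)\triangleq\int_0^zv\,g(v)\,\mathrm dv,\qquad b_j\triangleq\sum_{l\ge0}J^lF_{j+l}.$$
Choose a small circle about $w$, and a path that runs from $0$ to this circle and then around it. Choose both to avoid the zeros of all $\phi_{\pm X_i}(\cdot,0)$. Near the path, Cauchy's estimate gives $|f_j|\le C\epsilon^{-j}$ for some $C,\epsilon>0$. If the path has length $\ell$ and lies in $|z|\le R$, then along it
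$$|J^lF_{j+l}|\le C\ell\,\epsilon^{-j-l}(R\ell)^l/l!.$$
Hence the series $b_j$ converge and continue analytically along the path, where
$$|b_j|\le C'\epsilon^{-j},\qquad b_j'=f_j+zb_{j+1}. \tag{14}$$

The function $b_0$ is odd. Its coefficient of $z^{2N+1}$ is the sum in (13) divided by $(2N+1)!!$. Thus $b_0=0$. The recursion in (14) then shows that every $b_j$ is a single-valued meromorphic function.

For $0<|s|<\epsilon$, the series $H=\sum_jb_js^j$ converges on the circle. By (14) and $b_0=0$,
$$\partial_z\big(e^{-z^2/(2s)}H\big)=e^{-z^2/(2s)}f.$$
The right-hand side therefore integrates to zero around the circle. The residue of $e^{-z^2/(2s)}G_X$ at a simple zero of $\phi_X$ is $-r$, which proves (12). ∎

The next lemma shows that every branch, however its weight looks, contributes exactly one to a certain integral.

**Lemma 8.** For small $t_0>0$, let $\Gamma$ run straight from $0$ to $t_0w$, along a semicircle about $0$ to $-t_0w$, and straight back to $0$. For every sub-Gaussian $X$,
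$$\frac1{\sqrt{2\pi}}\int_\Gamma S_X(w;\sigma^2)\,\mathrm d\sigma=n_X(w). \tag{15}$$

*Proof:* Let $z(\sigma)$ be a branch of $\phi=\phi_X$ at $(w,0)$. For small $\sigma\neq0$, put
$$V(\sigma)\triangleq\frac1{\sqrt{2\pi}}\int_{z(\sigma)/\sigma}^{+\infty}\phi(\sigma y,\sigma^2)\,e^{-y^2/2}\,\mathrm dy,$$
where the integral is along a horizontal ray. Since $|\phi|\le Ce^{C|z|^2}$, the integrand is $O(e^{-(\operatorname{Re}y)^2/4})$ in every horizontal strip, uniformly for small $\sigma$.

The equation for $\phi$ gives
$$\partial_\sigma\big[\phi(\sigma y,\sigma^2)\big]e^{-y^2/2}=-\partial_y\big[\phi_z(\sigma y,\sigma^2)e^{-y^2/2}\big].$$
The integrand of $V$ vanishes at the lower limit. It follows that $V'=r/\sqrt{2\pi}$.

For $\sigma=\pm tw$ and $t\downarrow0$, the lower limit is $\pm1/t+h+O(t)$. By dominated convergence, $V(tw)\to0$ and $V(-tw)\to\phi(0,0)=1$. Each of the $n_X(w)$ branches thus contributes $1$ to (15). ∎

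Returning to the proof of Theorem 1, we apply Lemma 7 to (4) and integrate (12) over $\Gamma$. By Lemma 8,
$$n_X(w)+n_X(-w)=n_{X'}(w)+n_{X'}(-w),\quad w\ne0. \tag{16}$$
The functions $\phi_X(z,0)\phi_X(-z,0)$ and $\phi_{X'}(z,0)\phi_{X'}(-z,0)$ therefore have the same zeros. Both are even, entire, of order at most two, and equal to $1$ at $0$. By Hadamard's factorization theorem, their ratio is $e^{\beta z^2}$ for some $\beta$. The variances $M_X(0)$ and $M_{X'}(0)$ agree, so $\beta=0$. Setting $z=i\omega$ proves Theorem 1.

## Appendix B: Proof of Theorem 2

Schur [13] proved that $\mathrm{He}_{2k}$ for $k\ge2$, and $\mathrm{He}_{2k+1}(x)/x$ for $k\ge1$, are irreducible over $\mathbb Q$. The roots of $\mathrm{He}_2$ are rational, and consecutive Hermite polynomials have no common root. Hence
$$\text{distinct Hermite polynomials have no common nonzero root.} \tag{17}$$

For a solution $\psi$ and $c\in\mathbb C$, define the solution
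$$\psi^c(z,s)\triangleq e^{cz-c^2s/2}\,\psi(z-cs,s).$$
This operation adds $cs$ to every branch and preserves its weight. If $\phi_X=\phi_{X'}^c$, then $c=\mathbb E[X]-\mathbb E[X']$ is real and $X\simeq X'$.

**Lemma 9.** Let $z$ and $\tilde z$ be branches of solutions $\phi$ and $\psi$, at the same $s_0$ and with the same weight. Then $\phi=\psi^c$ for some $c$ in each of the following cases:

(a) $z-\tilde z$ is a constant multiple of $s$;

(b) $s_0\ne0$, and the branches have the same root $h\ne0$;

(c) $s_0=0$, and the branches start at the same $z_0\ne0$ with the same root $h\ne0$.

*Proof:* In case (a), choose $c$ with $z=\tilde z+cs$. Then $\phi-\psi^c$ vanishes with its $z$-derivative along $z$, so it is zero.

In the other cases, replace $\psi$ by a suitable $\psi^c$. In case (b), choose $c$ so that both branches start at the same $z_0$. In case (c), choose it so that $\tilde z-z=O(\sigma^3)$. Equality of the weights reads
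$$\frac{\psi_z(\tilde z,s)}{\phi_z(z,s)}=\exp\frac{\tilde z^2-z^2}{2s}, \tag{18}$$
and the right-hand side now tends to $1$ as $\sigma\to0$. Thus $\phi$ and $\psi$ have the same $n$ and $\gamma$ in (9).

Suppose that $\phi\ne\psi$. Then $\phi-\psi$ has leading term $\gamma'\sigma^N\mathrm{He}_N(\xi)$ with $N>n$ and $\gamma'\ne0$. Put $\mu\triangleq\gamma'/(\gamma\,\mathrm{He}_n'(h))$. First-order perturbation of the simple root $h$ gives
$$\tilde z-z=\mu\,\mathrm{He}_N(h)\,\sigma^{N-n+1}+O(\sigma^{N-n+2}),$$
$$\frac{\psi_z(\tilde z,s)}{\phi_z(z,s)}=1+\mu\,\mathrm{He}_{N+1}(h)\,\sigma^{N-n}+O(\sigma^{N-n+1}).$$
The second line uses $\mathrm{He}_n''(h)=h\,\mathrm{He}_n'(h)$ and $\mathrm{He}_{N+1}(x)=x\,\mathrm{He}_N(x)-\mathrm{He}_N'(x)$.

By (17), both displayed leading coefficients are nonzero. The left-hand side of (18) therefore differs from $1$ at exact order $N-n$. The exponent in (18) has order at least $N-n+1$ in case (b), and exact order $N-n-1$ in case (c). Both are contradictions. ∎

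**Lemma 10.** Let $X$ and $X'$ be indistinguishable, inequivalent sub-Gaussian inputs. Then $n_X(w)>n_X(-w)$ for some $w$. For every such $w$, after possibly replacing $X'$ by $-X'$,
$$n_X(w)=n_{X'}(w)=1,\qquad n_X(-w)=n_{X'}(-w)=0,$$
and the branches of $\phi_X$ and $\phi_{X'}$ at $(w,0)$ have the same weight.

*Proof:* Let $n_1,\dots,n_4$ be the orders at $w$ for $X,-X,X',-X'$, and suppose that their maximum $n$ is positive. A branch at $(w,0)$ with root $h$ has weight
$$e^{-w^2/(2\sigma^2)}\,e^{-wh/\sigma}g(\sigma),$$
where $g$ is holomorphic at $0$ and not identically zero.

Put $\sigma=-tw$ in (12) and let $t\downarrow0$. The factors $e^{h/t}$ have different exponential rates, so the terms with the largest $h$ must cancel identically among themselves. The largest root of $\mathrm{He}_k$ increases strictly with $k$. There is therefore exactly one such term for each $i$ with $n_i=n$. In particular, the maximum is attained at least twice.

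Combining this with (16) gives $\{n_1,n_2\}=\{n_3,n_4\}$ as multisets. If $n_1=n_2$ for every $w$, then $\phi_X(\cdot,0)$ and $\phi_{X'}(\cdot,0)$ have the same zeros. Hadamard's theorem and the equality of the variances would then give $X\simeq X'$. Hence $n_1>n_2$ for some $w$.

At any such $w$, reflect $X'$ if necessary so that $n_3=n_1$. Exactly two terms cancel above, so the branches of $\phi_X$ and $\phi_{X'}$ with the largest root have equal weights. If $n_1\ge2$, that root is nonzero, and Lemma 9(c) gives $X\simeq X'$. Thus $n_1=1$. ∎

We now prove the three cases of Theorem 2.

*Case 1.* The characteristic function of a discrete input is almost periodic, so it satisfies the stated condition. Suppose that $X\not\simeq X'$. Take $w$ from Lemma 10, and let $z(s)$ and $\tilde z(s)$ be the two branches at $(w,0)$.

Choose $\omega_k\to\infty$ with $|\mathbb E[e^{i\omega_kX}]|\to1$. There are unimodular $\theta_k$ such that $e^{i\omega_kX}-\theta_k\to0$ in mean square. By the Cauchy–Schwarz inequality,
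$$\theta_k^{-1}\phi_X(z+i\omega_k,s)\to\phi_X(z,s) \tag{19}$$
locally uniformly for $z\in\mathbb C$ and small $|s|$. By Theorem 1, the same holds along the same sequence for $X'$, with other unimodular factors. It then holds for $-X$ and $-X'$ as well.

Fix a small disc about $w$ and translate it by $i\omega_k$. For large $k$, and $s$ in a fixed small disc, Hurwitz's theorem shows that $\phi_{-X}$ and $\phi_{-X'}$ have no zero there. The functions $\phi_X$ and $\phi_{X'}$ have one simple zero each, $z_k(s)$ and $\tilde z_k(s)$, with
$$z_k-i\omega_k\to z,\qquad\tilde z_k-i\omega_k\to\tilde z.$$
By (16), $z_k(0)=\tilde z_k(0)$. By Lemma 7 and the identity theorem, these two branches have equal weights on the fixed disc.

Consequently, $g_k\triangleq(z_k^2-\tilde z_k^2)/(2s)$ is holomorphic and
$$e^{g_k(s)}=\frac{\partial_z\phi_X(z_k(s),s)}{\partial_z\phi_{X'}(\tilde z_k(s),s)}.$$
By (19), the logarithmic derivative of this ratio stays bounded, so $g_k'=O(1)$. On the other hand, $g_k/(i\omega_k)\to(z-\tilde z)/s$ locally uniformly. Hence $(z-\tilde z)/s$ is constant. Lemma 9(a) gives $X\simeq X'$, a contradiction.

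*Case 2.* For symmetric $X$ we have $n_X(w)=n_X(-w)$ for all $w$. The claim follows from Lemma 10.

*Case 3.* By Theorem 1, the even cumulants of $X$ and $X'$ agree. By (6), we may reflect $X'$ so that the third cumulants agree. Let $n\ge5$ be odd, and assume agreement at orders $2,\dots,n-1$. Formula (6) gives $\kappa_n^2=\kappa_n'^2$. At index $n+1$, (6) and (7) then give $q_n(\kappa_n-\kappa_n')=0$. By induction, all cumulants of order at least two agree, and so $X\simeq X'$. This proves Theorem 2.

## Appendix C: Proof of Theorem 3

We first show that zeros cannot escape to infinity at a finite value of $s$.

**Lemma 11.** Let $X$ be bounded, and let $z(s)$ be a continuous zero of $\phi_X(\cdot,s)$ along a half-open segment ending at $s_0$. Then $z(s)$ converges as $s\to s_0$.

*Proof:* The function $f\triangleq\phi_X(\cdot,s_0)$ is nonzero, entire, and of exponential type. It therefore has $O(R)$ zeros $z_j$ in $|z|\le R$. Apply the weak-type Hardy–Littlewood maximal inequality to the counting measure of the moduli $|z_j|$. This gives a constant $K$ and arbitrarily large radii $R$ with the following property: for every $\delta>0$, at most $K\delta$ of the moduli lie within $\delta$ of $R$.

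For $|\zeta|=R$ we then have $\sum_j|\zeta-z_j|^{-2}\le2K^2$. Let $b(\zeta)\triangleq f'(\zeta)/f(\zeta)$. The Hadamard product and the Cauchy–Schwarz inequality give $b(\zeta)=O(R)$. Moreover,
$$F(v)\triangleq e^{-b(\zeta)v}\frac{f(\zeta+v)}{f(\zeta)}=\prod_j\Big(1+\frac v{\zeta-z_j}\Big)e^{-v/(\zeta-z_j)}.$$
Since $|(1+x)e^{-x}|\le e^{|x|^2/2}$, we have $F(0)=1$ and $|F(v)|\le e^{K^2|v|^2}$.

By (5), $\phi_X(z,s_0+\tau)=\mathbb E[f(z+i\sqrt\tau Z)]$. Shifting the Gaussian integral gives
$$\phi_X(\zeta+b(\zeta)\tau,\,s_0+\tau)=f(\zeta)\,e^{b(\zeta)^2\tau/2}\,\mathbb E[F(i\sqrt\tau Z)].$$
Hence there is an $\epsilon>0$, independent of $R$ and $\zeta$, such that for $|\tau|\le\epsilon$ this quantity is nonzero and $|b(\zeta)\tau|\le R/2$.

The closed curve $\zeta\mapsto\zeta+b(\zeta)\tau$ thus avoids all zeros and lies in $R/2\le|z|\le3R/2$. Its winding number about $z(s_0+\tau)$ is constant along the final part of the segment. For large $R$ it equals $1$ at the start of that part. Therefore $z(s)$ stays bounded. Its set of limit points is connected and consists of zeros of $f$, so it is a single point. ∎

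**Lemma 12.** Let $X$ be bounded, and let $z(s)$ be a holomorphic zero of $\phi_X(\cdot,s)$ near some point. Then either $z$ is affine, or it continues holomorphically from that point along a half-open segment that ends in a ramified branch.

*Proof:* Suppose first that the Taylor series of $z$ has a finite radius of convergence. Follow a radius to a singular point on the boundary. By Lemmas 11 and 6, $z$ coincides there with a branch. That branch must be ramified, since otherwise it would be holomorphic in $s$.

Now let $z$ be entire, and let $|X|\le a$. Suppose that $s(x)$ is a local inverse of $z$ on a real interval $\mathcal I$, with $|s'|\le1/(2a)$. Let $\mu(x)$ and $v(x)$ be the mean and variance of $X$ after tilting its distribution by $e^{xX-\operatorname{Re}s(x)X^2/2}$.

Since $\phi_X(x,s(x))=0$, the variable $e^{-i\operatorname{Im}s\,(X^2-\mu^2)/2}$ has tilted mean zero. It differs from $1$ by at most $a|s||X-\mu|$, so $v\ge(a|s|)^{-2}$. Also, under the tilted distribution, $|\operatorname{Cov}(X,X^2/2)|\le av$. Therefore
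$$\mu'=v-\operatorname{Re}s'\cdot\operatorname{Cov}(X,X^2/2)\ge v/2.$$
Because $|\mu|\le a$, we obtain
$$\int_{\mathcal I}|s(x)|^{-2}\,\mathrm dx\le4a^3. \tag{20}$$

A polynomial of degree at least two has such an inverse on a half-line, with $s(x)=O(\sqrt x)$. This contradicts (20).

If $z$ is transcendental, the Wiman–Valiron theorem [14] provides $|s_k|\to\infty$ and $\nu_k\to\infty$ with the following properties. The value $L_k\triangleq|z(s_k)|$ is the maximum of $|z|$ on $|s|=|s_k|$, and $z(s_ke^{\tau/\nu_k})/z(s_k)\to e^\tau$ locally uniformly. For large $k$ there is thus a local inverse on $[L_k,2L_k]$ with $|s|\le2|s_k|$ and $s'=O(|s_k|/L_k)$. Since $L_k/|s_k|^2\to\infty$, this again contradicts (20). ∎

We also need two consequences of Lemma 9(b) at a point $s_0\ne0$. If $z$ is a branch of $\phi_X$, then $-z$ is a branch of $-\phi_{-X}$ with the same weight and the opposite root. No identity $\phi_{X'}=(-\phi_{-X})^c$ can hold, because the two sides equal $1$ and $-1$ at the origin. Hence:

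(I) Branches of two inputs with opposite nonzero roots cannot have the same weight.

(II) The weight of a ramified branch of an input is not holomorphic in $s$. This is (I) applied to $z(\sigma)$ and $z(-\sigma)$.

Returning to the proof of Theorem 3, suppose that there is more than one class. Fix $w$ as in Lemma 10. Let $z$ be the branch of $\phi_X$ at $(w,0)$, with weight $r$. Every class has a representative $X'$ whose branch $\tilde z$ at $(w,0)$ has weight $r$. By Theorem 1, $X'$ has a bounded distance spectrum and is therefore bounded.

If $z$ is affine, then $r$ is holomorphic for all $s\ne0$. By (II) and Lemma 12, $\tilde z$ is affine too. Lemma 9(a) then gives $X'\simeq X$ for every class, a contradiction.

Thus $z$ continues along a segment $[0,s_0)$ and ends in a ramified branch at a zero of some order $n\ge2$. By Lemma 11 and (II), every $\tilde z$ continues holomorphically along the same segment and ends in a branch with weight $r$. This weight vanishes to exact order $n-1$ in $\sigma$. The root $\tilde h$ of that branch is therefore a root of $\mathrm{He}_n$.

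By (II), $\tilde h\ne0$. By Lemma 9(b) and (I), different classes give different values of $|\tilde h|$. There are consequently at most $\lfloor n/2\rfloor$ classes, and more than one class requires $n\ge4$. This proves Theorem 3.

## Appendix D: Proof of Theorem 4

By (2), it suffices to treat the MMSE. Suppose that a nontrivial linear relation holds, and discard its zero terms. Translate each input so that its extreme points are opposite, and include the reflected inputs. Lemma 7 then gives inputs $X_i$ with distinct distributions $P_i$, and nonzero coefficients $\lambda_i$, such that
$$\sum_i\lambda_iS_{X_i}(w;s)=0\quad\text{for every }w\ne0\text{ and small }s\ne0. \tag{21}$$
Write $\phi_i\triangleq\phi_{X_i}$.

We first locate the zeros when $\operatorname{Re}s$ is very negative. If $P$ has extreme points $\pm a$, then
$$e^{a^2s/2}\phi(z,s)=P(-a)e^{-az}+P(a)e^{az}+\sum_{|x|<a}P(x)\,t_x\,e^{xz},\qquad t_x\triangleq e^{(a^2-x^2)s/2}. \tag{22}$$
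The sum of the first two terms has simple zeros $w_0+i\pi k/a$, $k\in\mathbb Z$. Outside small discs about these points, its modulus is at least a positive constant times $e^{a|\operatorname{Re}z|}$.

By Rouché's theorem, for small $(t_x)$ there is one simple zero in each disc and no other zero. Each zero is holomorphic in $(t_x)$. There is therefore a left half-plane $\mathcal H$ in which the zeros of every $\phi_i$ are bounded holomorphic functions $z(s)$. Both $z(s)$ and $\partial_z\phi_i(z(s),s)$ are almost periodic on vertical lines in $\mathcal H$.

**Lemma 13.** Let $z(s)$ be one of these zeros, and let $\mathcal J\triangleq\{i:\phi_i(z(s),s)\equiv0\}$. Then $\sum_{i\in\mathcal J}\lambda_iP_i=0$.

*Proof:* Multiple zeros occur for only countably many $s$. Choose a segment from $\mathcal H$ to $0$ that avoids these values, except possibly at $0$. By Lemma 11, $z$ continues along it and tends to some $w\ne0$. Continue the identity (21) at $w$ back along the segment. In $\mathcal H$ it becomes a finite sum
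$$\sum_lA_l(s)\,e^{-z_l(s)^2/(2s)}=0, \tag{23}$$
where $z_l$ is a zero of some $\phi_i$ and $A_l=\lambda_i\partial_z\phi_i(z_l,s)$.

Put $T_k\triangleq\sum_lA_lz_l^{2k}$, and suppose that $T_j\equiv0$ for $j<k$. Expanding the exponentials in (23) shows that $T_k=O(1/|s|)$ along a vertical line. An almost periodic function that tends to zero vanishes identically. By induction, all $T_k$ vanish.

The Vandermonde determinant now shows that the $A_l$ with $z_l^2\equiv z^2$ sum to zero. Every $z_l$ continues to $w\neq0$, so $z_l\equiv-z$ is impossible. Each $i\in\mathcal J$ contributes exactly one term with $z_l\equiv z$. Thus $\sum_{i\in\mathcal J}\lambda_i\phi_i$ vanishes with its $z$-derivative along $z$, and so it is identically zero. ∎

Suppose that some $P_i=P$ has at least three points. We claim that one of its zeros in $\mathcal H$ is nonconstant. Otherwise the zeros equal $w_0+i\pi k/a$. The distinct exponentials in $s$ in (22) are linearly independent, so
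$$P(x)e^{wx}+P(-x)e^{-wx}=0$$
for all these zeros $w$ and every interior point $x$. This excludes $x=0$. For $x\ne0$ it forces $e^{2\pi ix/a}=1$, which is impossible for $0<|x|<a$.

A nonconstant zero is bounded in $\mathcal H$, so it is not affine. By Lemma 12, it continues to a ramified branch with root $h\ne0$. By (9) and (17), all nonzero solutions that vanish on this branch have the same order $n$. They are therefore proportional, since a combination that cancels the leading term must be zero. The $P_i$ are distinct probability distributions, so $\mathcal J=\{i\}$. Lemma 13 gives $\lambda_i=0$, a contradiction.

All $P_i$ thus have two points, and their zeros are constant. Two of them with the same support and a common zero are equal. The distributions indexed by any set $\mathcal J$ therefore have disjoint supports, which again contradicts Lemma 13. This proves Theorem 4.
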